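\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Interior regularity of the toric Calabi flow]{A short proof of the interior regularity of the Calabi flow on a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(t)$, $0\le t<T<\infty$, be a Calabi flow of symplectic potentials on a Delzant polygon $P$. Chen, Huang and Sheng proved that $u(t)$ satisfies uniform interior estimates of all orders. We give a short, direct proof. The Hessian is bounded at each fixed time by the area formula, using only the $L^2$ norms of $u$ and of the scalar curvature. One energy inequality then bounds the higher derivatives.
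\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Ca} introduced extremal K\"ahler metrics as the critical points of the $L^2$ norm of the scalar curvature in a K\"ahler class. To find them he suggested the fourth order flow
$$
\frac{\partial\varphi}{\partial t}=R_\varphi-\underline R,
$$
where $R_\varphi$ is the scalar curvature and $\underline R$ is its mean value. Chen and He \cite{ChenHe} proved short time existence. The flow continues past a finite time if the Ricci curvature is bounded \cite{ChenHe}, if the scalar curvature is bounded \cite{CC}, or if it is bounded in $L^p$ for some $p$ larger than the complex dimension \cite{LZZ}. On a surface, a bound on the Sobolev constant also suffices \cite{LWZ}. A recent preprint \cite{O} announces a finite time singularity on $\mathbb{CP}^{10}$.

On a toric surface $X$ with Delzant polygon $P$, an invariant K\"ahler metric is described by a convex function $u$ on $P$, its symplectic potential. By Abreu's formula \cite{A1} the scalar curvature is $A=A_u=-(u^{ij})_{ij}$, where $(u^{ij})=(D^2u)^{-1}$. The Calabi flow becomes
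\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\underline A-A_u=\underline A+(u^{ij})_{ij}.
\end{equation}
Write $P_\epsilon$ for the set of points of $P$ at Euclidean distance more than $\epsilon$ from $\partial P$. Our purpose is to give a new proof of the main theorem of Chen, Huang and Sheng \cite{CHS}, which needs none of the curvature or Sobolev hypotheses above.

\begin{thm}\label{main}
Let $u(t)$, $0\le t<T<\infty$, be a solution of the Calabi flow on $P$. For every $\epsilon>0$ and $k\ge0$ there are positive constants $c(\epsilon)$ and $C(k,\epsilon)$, depending also on $P$, $T$ and $u(0)$, such that for all $t<T$
$$
D^2u(t)>c(\epsilon)I\ \text{ in }P_\epsilon,\qquad \|u(t)\|_{C^k(P_\epsilon)}<C(k,\epsilon).
$$
\end{thm}

Donaldson \cite{D2} proved the corresponding elliptic estimates. His argument bounds $\det D^2u$ by the maximum principle, which requires a pointwise bound on $A$, and then applies the Caffarelli--Guti\'errez theory. The flow bounds $A$ only in $L^2$. For this reason the proof in \cite{CHS} takes a longer route. It compares geodesic distances at different times, derives localized evolution inequalities for all covariant derivatives of the curvature, and finishes with a blow-up argument based on \cite{FH}.

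We show that the $L^2$ bound is already enough at each fixed time.

\begin{thm}\label{key}
Let $u$ be a symplectic potential on $P$ with $\|u\|_{L^2(P)}+\|A_u\|_{L^2(P)}\le\Lambda$. Then for every $\epsilon>0$ and $1\le q<\infty$,
$$
C^{-1}I\le D^2u\le CI\ \text{ in }P_\epsilon,\qquad \|D^3u\|_{L^q(P_\epsilon)}\le C_q,
$$
where $C$ depends only on $P,\Lambda,\epsilon$, and $C_q$ depends also on $q$.
\end{thm}

What remains is a local statement about equation \eqref{flow}. Here $B_r$ denotes a Euclidean disc of radius $r$ with a fixed center.

\begin{thm}\label{higher}
Let $u$ be a smooth solution of \eqref{flow} on $[0,T)\times\overline{B_{2\rho}}$, with $T<\infty$. Suppose that for all $t<T$ and all $1\le q<\infty$,
$$
C_0^{-1}I\le D^2u(t)\le C_0I\ \text{ in }B_{2\rho},\qquad \|D^3u(t)\|_{L^q(B_{2\rho})}\le C_q .
$$
Then for every $m\ge3$ the norm $\|D^mu(t)\|_{L^2(B_\rho)}$ is bounded in terms of $m$, $\rho$, $T$, $u(0)$ and the constants $C_0$, $C_q$.
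\end{thm}

The proof has three steps, and each adapts a known idea.

\begin{enumerate}
\item The functions $\log u^{11}$, $\log u^{22}$ and $\log\det D^2u$ satisfy $\triangle\phi\ge-2|Rm|$. This is the classical second order computation of Pogorelov \cite{P} and Yau \cite{Y}. By Calabi's identity, the right side is bounded in $L^2(P)$. Donaldson \cite[Section 5]{D2} combined an $L^2$ curvature bound with a variant of Pogorelov's lemma when $A$ is constant, after first bounding the determinant.

\item We touch the graph of $\phi$ from above by a large multiple of the Legendre transform of $u$, tilted by linear functions. The area formula shows that some contact point lies where $\phi$ is not large, and this bounds $\phi$ on every $P_\epsilon$. Since $P$ has dimension two, the argument needs exactly the $L^2$ norm of $Rm$. This is the sliding paraboloid form of the Aleksandrov--Bakelman--Pucci (ABP) estimate, due to Cabr\'e \cite{Cab} and Savin \cite{S}, with the generalized paraboloids used by Le \cite{L2}. The Legendre transform appears as a barrier for $\log\det D^2u$ in the work of Chen, Han, Li and Sheng \cite[Lemma 3.4]{CHLS}, where $A$ is bounded. Le \cite{L1} used the ABP estimate to bound the determinant in a boundary value problem for Abreu's equation with $A$ controlled only in an integral norm. A contact set argument also appears in Tian and Zheng's work on the toric pseudo-Calabi flow \cite{TZ}.

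\item Once the Hessian is bounded, the $L^2$ curvature bound puts $D^3u$ in every $L^q$. The error terms in the energy inequality for \eqref{flow} are then sublinear, and the usual iteration over concentric discs absorbs them.
\end{enumerate}

What we add is the combination of (1) and (2), which bounds the whole Hessian directly. Apart from the standard K\"ahler geometry recalled in Section \ref{setup}, we use only the area formula and the Sobolev and Gagliardo--Nirenberg inequalities. We use no result of \cite{CHS}, no blow-up argument, and no Monge--Amp\`ere, Krylov--Safonov or Schauder theory.

\begin{rmk}
The condition $T<\infty$ is implicit in \cite{CHS} and cannot be dropped. If $u_0$ is extremal with nonconstant scalar curvature, as in Calabi's examples \cite{Ca}, then $A_{u_0}$ is affine and $u_0+t(\underline A-A_{u_0})$ is an unbounded solution of \eqref{flow}.
\end{rmk}

\section{Notations and Setup}\label{setup}

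Let $P=\{l_1>0,\dots,l_N>0\}\subset\mathbb R^2$, where the $l_k$ are the affine functions defining the edges, with primitive integral gradients. We write $d\mu$ for Lebesgue measure, $|E|$ for the area of a set $E$, and $d\sigma$ for arc length divided by $|Dl_k|$ on the $k$-th edge. Repeated indices are summed, except that $u^{ii}$ and $f_{ii}$ denote single entries.

A symplectic potential is a smooth function $u$ on $P$ with $D^2u>0$ such that
\begin{equation}\label{boundary}
u-\sum_kl_k\log l_k\in C^\infty(\overline P),\qquad
\log\det D^2u+\sum_k\log l_k\in C^\infty(\overline P).
\end{equation}
These are the Guillemin boundary conditions \cite{G,A2}. Some authors put a factor $\frac12$ in front of $\sum l_k\log l_k$, which only rescales time in \eqref{flow}. The functions $u^{ij}$ are smooth on $\overline P$ \cite[Proposition 2]{D2}. Integration by parts \cite[Lemma 3.3.5]{D1} gives, for convex $\chi\in C^\infty(\overline P)$,
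\begin{equation}\label{parts}
\int_Pu^{ij}\chi_{ij}\,d\mu=\int_{\partial P}\chi\,d\sigma-\int_PA\chi\,d\mu .
\end{equation}

We also use the Legendre coordinates $\xi=Du(x)$ and the K\"ahler potential $f(\xi)=x\cdot\xi-u(x)$. A function on $P$ may be regarded as a function of either $x$ or $\xi$. \emph{Subscripts on $f$, $\phi$ and $\psi$ denote derivatives in $\xi$. All other derivatives, including $D$, are in $x$.} With $(f^{ij})=(f_{ij})^{-1}$ we have
$$
f_{ij}=u^{ij},\qquad \frac{\partial}{\partial x_a}=f^{aj}\frac{\partial}{\partial\xi_j}.
$$
The K\"ahler metric is $g_{i\bar j}=f_{ij}$. Its Laplacian on invariant functions and its curvature are
$$
\triangle\phi=f^{ij}\phi_{ij},\qquad R_{i\bar jk\bar l}=-f_{ijkl}+f^{pq}f_{ikp}f_{jlq}.
$$
Direct differentiation gives
\begin{gather}
Ric_{i\bar j}=f^{kl}R_{i\bar jk\bar l}=-\frac{\partial^2}{\partial\xi_i\partial\xi_j}\log\det(f_{kl}),\label{ricci}\\
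\frac{\partial^2u^{ik}}{\partial x_a\partial x_b}=f^{bl}\frac{\partial}{\partial\xi_l}\big(f^{aj}f_{ikj}\big)=-f^{aj}f^{bl}R_{i\bar jk\bar l}.\label{riemann}
\end{gather}
In particular $A=f^{ij}Ric_{i\bar j}$. We write $|Rm|$ and $|Ric|$ for the norms of these tensors in the metric $(f_{ij})$, so that $|A|\le\sqrt2\,|Ric|\le2|Rm|$.

Finally we recall two classical facts of Calabi \cite{Ca}; see also \cite{ChenHe,D2}. First, the Calabi energy $\int_P(A-\underline A)^2\,d\mu$ is nonincreasing along the flow. Second, by the Chern--Weil formulas for $c_1^2$ and $c_2$,
\begin{equation}\label{calabi}
\int_P|Rm|^2\,d\mu=\int_PA^2\,d\mu+\kappa(P),
\end{equation}
where the constant $\kappa(P)$ does not depend on $u$.

\section{Hessian Control}

In this section we prove Theorem \ref{key}. No flow is involved. We first derive the differential inequalities, and then show that such an inequality turns a bound in measure into a pointwise bound.

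\begin{lemma}\label{subsolution}
Each of the functions $\phi=\log u^{11},\ \log u^{22},\ \log\det D^2u$ satisfies $\triangle\phi\ge-2|Rm|$.
\end{lemma}

\begin{proof}
Since $\log\det D^2u=-\log\det(f_{kl})$, formula \eqref{ricci} gives $\triangle\log\det D^2u=A\ge-2|Rm|$. For $u^{11}=f_{11}$, the same formula gives
$$
\triangle\log f_{11}=-\frac{Ric_{1\bar1}}{f_{11}}
+\frac{f_{11}\,f^{kl}f^{pq}f_{1kp}f_{1lq}-f^{kl}f_{11k}f_{11l}}{f_{11}^2}.
$$
The covector $(f_{11k})$ is the contraction of the tensor $(f_{1kp})$ with the vector $\partial/\partial\xi_1$, whose squared length is $f_{11}$. So the last fraction is nonnegative by the Cauchy--Schwarz inequality. The first term is at least $-|Ric|\ge-2|Rm|$. The case of $u^{22}$ is the same.
\end{proof}

Fix a closed disc $B\subset P$, and let $\delta>0$ be the smallest value of the functions $l_k$ on $B$. For $y\in B$ and $x\in P$ put
$$
b_y(x)=u(y)-u(x)-Du(x)\cdot(y-x)=f(\xi)-y\cdot\xi+u(y).
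$$
By convexity, $b_y\ge0$.

\begin{prop}\label{sliding}
Let $\phi\in C^\infty(P)$, $0\le h\in L^2(P)$ and $K\in\mathbb R$. Suppose that
\begin{itemize}
\item[(i)] $\triangle\phi\ge-h$;
\item[(ii)] $\phi+\sum_k\log l_k$ is bounded above on $P$;
\item[(iii)] $|\{x\in P:\phi(x)>K\}|\le|B|/4$.
\end{itemize}
Put $\lambda=2/\delta+|B|^{-1/2}\|h\|_{L^2(P)}$. Then
$$
\phi(x)\le K+\lambda\max_{y\in B}b_y(x)\qquad\text{for all }x\in P.
$$
\end{prop}

Note that the size of the bound in (ii) does not enter the conclusion.

\begin{proof}
Fix $y\in B$. By \eqref{boundary}, the function $b_y(x)+\sum_kl_k(y)\log l_k(x)$ is bounded on $P$. Together with (ii), this gives
$$
\phi(x)-\lambda b_y(x)\le\sum_k\big(\lambda l_k(y)-1\big)\log l_k(x)+O(1).
$$
Every coefficient $\lambda l_k(y)-1$ is at least $1$, so the right side tends to $-\infty$ as $x\to\partial P$. Hence $\phi-\lambda b_y$ attains its maximum at some point $x_y\in P$.

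We claim that $\phi(x_y)\le K$ for at least one $y\in B$. Suppose not. Put $\psi=f-\phi/\lambda$ and define a smooth map $Y=(\psi_1,\psi_2):P\to\mathbb R^2$. The function $\psi-y\cdot\xi$ has a minimum at $x_y$. Therefore $Y(x_y)=y$, and $x_y$ lies in the Borel set
$$
\Gamma=\{x\in P:\ \phi>K,\ (\psi_{ij})\ge0\}.
$$
Thus $B\subset Y(\Gamma)$.

The Jacobian matrix of $Y$ with respect to $x$ is $DY=(\psi_{ik}f^{kj})$. On $\Gamma$ it is the product of a nonnegative and a positive symmetric matrix, so its two eigenvalues are real and nonnegative. By (i), their sum is
$$
\triangle\psi=2-\frac{\triangle\phi}{\lambda}\le2+\frac h\lambda .
$$
Hence on $\Gamma$
$$
0\le\det DY\le\Big(1+\frac h{2\lambda}\Big)^2\le2+\frac{h^2}{2\lambda^2}.
$$
The area formula, (iii) and the choice of $\lambda$ now give
$$
|B|\le\int_\Gamma\det DY\,d\mu\le2|\Gamma|+\frac{\|h\|_{L^2(P)}^2}{2\lambda^2}<\frac{|B|}2+\frac{|B|}2 .
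$$
This contradiction proves the claim. For the $y$ given by the claim and any $x\in P$,
$$
\phi(x)-\lambda b_y(x)\le\phi(x_y)-\lambda b_y(x_y)\le K. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Constants depend only on $P$, $\Lambda$ and the indicated parameters. We start from the usual interior bound for a convex function,
\begin{equation}\label{gradient}
|u|+|Du|\le C(\epsilon)\quad\text{in }P_\epsilon,\ \text{ for every }\epsilon>0.
\end{equation}
Indeed, for $x\in P_\epsilon$ and $|z|<\epsilon$ convexity gives
$$
2u(x+z/2)-u(x+z)\le u(x)\le\tfrac12\big(u(x+z)+u(x-z)\big).
$$
Averaging over $z$ bounds $|u(x)|$. Then $|Du|$ on $P_\epsilon$ is at most $2/\epsilon$ times the oscillation of $u$ on $P_{\epsilon/2}$.

We apply Proposition \ref{sliding} to the three functions of Lemma \ref{subsolution}, with $h=2|Rm|$. The lemma gives (i), and \eqref{calabi} gives $\|h\|_{L^2(P)}\le C$, so $\lambda\le C$. Condition (ii) holds by \eqref{boundary} and because the $u^{ij}$ are smooth on $\overline P$.

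To check (iii), take $\chi=|x|^2/2$ in \eqref{parts}. This gives
$$
\int_P(u^{11}+u^{22})\,d\mu\le C,\qquad\text{so}\qquad|\{\log u^{ii}>K\}|\le Ce^{-K}\quad(i=1,2).
$$
Next fix $\epsilon_1>0$ with $|P\setminus P_{\epsilon_1}|\le|B|/8$. Since $Du$ is injective, \eqref{gradient} gives
$$
\int_{P_{\epsilon_1}}\det D^2u\,d\mu=|Du(P_{\epsilon_1})|\le C,
$$
and so
$$
|\{\log\det D^2u>K\}|\le|B|/8+Ce^{-K}.
$$
Thus (iii) holds for all three functions with some $K=K(P,\Lambda)$.

By \eqref{gradient}, $b_y(x)\le C(\epsilon)$ for $y\in B$ and $x\in P_\epsilon$. Proposition \ref{sliding} therefore gives
$$
u^{11}+u^{22}\le C(\epsilon),\qquad\det D^2u\le C(\epsilon)\qquad\text{in }P_\epsilon .
$$
The first inequality bounds both eigenvalues of $D^2u$ from below, and the second then bounds them from above.

With these bounds, \eqref{riemann} gives $|D^2u^{ij}|\le C(\epsilon)|Rm|$ in the convex polygon $P_\epsilon$. By \eqref{calabi}, the functions $u^{ij}$ are bounded in $W^{2,2}(P_\epsilon)$. In dimension two this space embeds in $W^{1,q}(P_\epsilon)$ for every $q<\infty$. Since $u_{abk}=-u_{ai}(u^{ij})_k\,u_{jb}$, the bound on $D^3u$ follows.
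\end{proof}

\section{Derivative Control}

In this section we prove Theorem \ref{higher}. We differentiate \eqref{flow} $m$ times and compare the resulting error terms with $D^{m+2}u$. Fix $m\ge3$. Constants may depend on the data listed in the theorem, but not on time or on the radii $r,s\in[\rho,2\rho]$. Put
$$
W=D^3u,\qquad\theta=\frac{m-2}{m-1}<1,\qquad E_s(t)=1+\int_{B_s}|D^{m+2}u(t)|^2\,d\mu .
$$

\begin{lemma}\label{products}
Let $1\le n\le m$, and let $j_1,\dots,j_n\ge0$ be integers with $j_1+\dots+j_n\le m-2$. Then at every time $t<T$,
$$
\int_{B_s}|D^{j_1}W|^2\cdots|D^{j_n}W|^2\,d\mu\le CE_s^\theta .
$$
\end{lemma}

\begin{proof}
Take $q=2m(m-1)$. For $0\le j<m-1$ put $a_j=j/(m-1)$ and $1/p_j=a_j/2+(1-a_j)/q$. The Gagliardo--Nirenberg inequality \cite{N} on the disc $B_s$ states that
$$
\|D^jW\|_{L^{p_j}}\le C\|D^{m-1}W\|_{L^2}^{a_j}\|W\|_{L^q}^{1-a_j}+C\|W\|_{L^q}.
$$
By scaling, $C$ is uniform for $s\in[\rho,2\rho]$. Since $\|W\|_{L^q}\le C_q$, we get $\|D^jW\|_{L^{p_j}}\le CE_s^{a_j/2}$. Now $\sum_ia_{j_i}\le\theta$ and $\sum_i1/p_{j_i}\le\theta/2+m/q=1/2$, so H\"older's inequality gives the result.
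\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $v=D^\alpha u$ with $|\alpha|=m$. Differentiating \eqref{flow} gives
$$
\frac{\partial v}{\partial t}=\big(D^\alpha u^{ij}\big)_{ij},\qquad D^\alpha u^{ij}=-u^{ia}v_{ab}u^{bj}+S^{ij}.
$$
Here $S$ collects the terms in which the $m$ derivatives fall on $n\ge2$ copies of $D^2u$. Each such term is a polynomial in the bounded functions $u^{ij}$, multiplied by components of $D^{j_1}W,\dots,D^{j_n}W$ with $j_1+\dots+j_n=m-n\le m-2$. Also, $v$ and $Dv$ consist of components of $D^{m-3}W$ and $D^{m-2}W$. So Lemma \ref{products} gives
\begin{equation}\label{error}
\int_{B_s}\big(|S|^2+v^2+|Dv|^2\big)\,d\mu\le CE_s^\theta .
\end{equation}

For $\rho\le r<s\le2\rho$ choose $\eta\in C_c^\infty(B_s)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $|D\eta|^2+|D^2\eta|\le C(s-r)^{-2}$. Then
$$
(\eta^4v)_{ij}=\eta^4v_{ij}+\eta^2Z_{ij},\qquad|Z|\le C(s-r)^{-2}\big(|v|+|Dv|\big).
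$$
Integrate by parts twice, and use $v_{ij}u^{ia}v_{ab}u^{bj}\ge C_0^{-2}|D^2v|^2$, Young's inequality and \eqref{error}:
\begin{align*}
\frac d{dt}\int\eta^4v^2\,d\mu
&=2\int\big(\eta^4v_{ij}+\eta^2Z_{ij}\big)\big(-u^{ia}v_{ab}u^{bj}+S^{ij}\big)\,d\mu\\
&\le-C_0^{-2}\int\eta^4|D^2v|^2\,d\mu+C\int_{B_s}\big(|S|^2+|Z|^2\big)\,d\mu\\
&\le-C_0^{-2}\int\eta^4|D^2v|^2\,d\mu+C(s-r)^{-4}E_s^\theta .
\end{align*}

Fix $\tau<T$ and put
$$
F(s)=1+\int_{B_s}|D^mu(\tau)|^2\,d\mu+\int_0^\tau\!\!\int_{B_s}|D^{m+2}u|^2\,d\mu\,dt .
$$
H\"older's inequality and $T<\infty$ give $\int_0^\tau E_s^\theta\,dt\le CF(s)^\theta$. Sum the energy inequality over $\alpha$ and integrate over $[0,\tau]$. The contribution of $u(0)$ is a constant and $F\ge1$, so
$$
F(r)\le C(s-r)^{-4}F(s)^\theta\qquad(\rho\le r<s\le2\rho),
$$
with $C$ independent of $\tau$. For $r_i=(2-2^{-i})\rho$ this gives $F(r_i)\le C\,16^iF(r_{i+1})^\theta$ with $C\ge1$. Hence for every $n$,
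$$
\log F(\rho)\le\sum_{i=0}^{\infty}\theta^i\log(C\,16^i)+\theta^n\log F(2\rho).
$$
The series converges, and $F(2\rho)$ is finite because $u$ is smooth on $[0,\tau]\times\overline{B_{2\rho}}$. Letting $n\to\infty$ bounds $F(\rho)$, and hence $\|D^mu(\tau)\|_{L^2(B_\rho)}$, independently of $\tau$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The Calabi energy does not increase, so for $t<T$
$$
\Big\|\frac{\partial u}{\partial t}\Big\|_{L^2(P)}=\|A(t)-\underline A\|_{L^2(P)}\le\|A(0)-\underline A\|_{L^2(P)} .
$$
Integrating in time, we find that $\|u(t)\|_{L^2(P)}+\|A(t)\|_{L^2(P)}$ is bounded by a constant $\Lambda$ depending only on $P$, $T$ and $u(0)$. Theorem \ref{key} and \eqref{gradient} therefore apply to every $u(t)$ with the same constants. They give the lower bound on $D^2u(t)$ and the $C^2$ bound in $P_\epsilon$.

Cover $\overline{P_\epsilon}$ by finitely many discs $B_\rho$ of radius $\rho=\epsilon/4$ with centers in $\overline{P_\epsilon}$. The doubled discs lie in $P_{\epsilon/3}$, where Theorem \ref{key} supplies the hypotheses of Theorem \ref{higher}. So $u(t)$ is bounded in $W^{k+2,2}(B_\rho)$ for every $k$, uniformly in $t<T$. The Sobolev embedding $W^{k+2,2}(B_\rho)\subset C^k(\overline{B_\rho})$ completes the proof.
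\end{proof}

\begin{rmk}
The two intermediate results of \cite{CHS} are now consequences. On each $P_\epsilon$ the metric $u_{ij}\,dx_i\,dx_j$ is uniformly equivalent to the Euclidean metric and has bounded derivatives of all orders. This gives their lower bound for the distance between $\partial P_\epsilon$ and $\partial P_{2\epsilon}$, and their interior bound for $Rm$, $\nabla Rm$ and $\nabla^2Rm$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A1} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem{A2} M. Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. 35, Amer. Math. Soc., 2003, 1--24.

\bibitem{Cab} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997), 623--665.

\bibitem{Ca} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

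\bibitem{CHLS} B. Chen, Q. Han, A.-M. Li and L. Sheng, \emph{Interior estimates for the $n$-dimensional Abreu's equation}, arXiv:1305.0872.

\bibitem{CC} X.X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{ChenHe} X.X. Chen and W.Y. He, \emph{On the Calabi flow}, Amer. J. Math. 130 (2008), 539--570.

\bibitem{CHS} X.X. Chen, H. Huang and L. Sheng, \emph{The interior regularity of the Calabi flow on a toric surface}, arXiv:1302.1627.

\bibitem{D1} S.K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem{D2} S.K. Donaldson, \emph{Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005), 103--142; arXiv:math/0407486.

\bibitem{FH} R. Feng and H. Huang, \emph{The global existence and convergence of the Calabi flow on $\mathbb C^n/\mathbb Z^n+i\mathbb Z^n$}, arXiv:1210.2190.

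\bibitem{G} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem{L1} N.Q. Le, \emph{$W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations}, arXiv:1506.06727.

\bibitem{L2} N.Q. Le, \emph{On the Harnack inequality for degenerate and singular elliptic equations with unbounded lower order terms via sliding paraboloids}, arXiv:1603.04763.

\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Long-time existence of the Calabi flow on K\"ahler surfaces with bounded Sobolev constants}, arXiv:2610.05217.

\bibitem{LZZ} H. Li, L. Zhang and K. Zheng, \emph{Calabi flow with bounded $L^p$ scalar curvature}, arXiv preprint.

\bibitem{N} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{O} OpenAI, \emph{A finite-time singularity of Calabi flow on projective space}, preprint, September 2026, github.com/openai/math.

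\bibitem{P} A.V. Pogorelov, \emph{The Minkowski multidimensional problem}, V.H. Winston \& Sons, 1978.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{TZ} J. Tian and K. Zheng, \emph{Pseudo-Calabi flow on toric variety}, arXiv:2610.34340.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
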